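# Exact Non-Coherent Capacity of Sparse Multipath Channels with Unknown Delays and Doppler Shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a time- and frequency-selective channel whose $D$ paths occupy unknown positions among $M\gg D$ delay-Doppler bins. The channel is not assumed to be diagonal in any fixed basis, and the input is subject only to an average power constraint. The governing parameter is $\theta=(D/N)\log(M/D)$, the entropy of the path positions per signal space dimension. As the dimension $N$ grows, we obtain three results. 1) For every fixed $\theta$ and SNR, we find the mutual information of Gaussian signaling. 2) If $\theta$ is below a constant and the path gains are bounded away from zero, we find the capacity at every SNR. Above an explicit SNR threshold it equals the coherent capacity, although the channel has positive entropy per dimension. 3) In the wideband regime, we find the leading term of the gap between capacity and the infinite-bandwidth limit for general gain laws, including Rayleigh. On-off Gaussian signaling without training is optimal in the last two cases.

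## I. Introduction

A wideband receiver resolves many delay-Doppler bins, and often only a few of them contain a propagation path. Such a channel should be easier to learn than one with rich scattering. However, the receiver must discover which bins are occupied as well as their gains. The basic question is how much capacity this uncertainty costs.

Raghavan, Hariharan and Sayeed [1] addressed this question using the wideband criteria of Verdú [2] and the coherence analysis of Zheng, Tse and Médard [3]. They replaced the sparse channel by $D$ independent flat-fading blocks and determined when a training scheme is first- or second-order optimal. In that model the blocks are known, so the path positions play no role. They listed a more accurate channel model and non-Gaussian gains as open directions.

Unknown delays were studied by Telatar and Tse [4] and by Porrat, Tse and Nacu [5]. The latter obtained achievable rates by subtracting the cost of the delays and gains from the coherent rate. Their converses, and that of Zwecher and Porrat [6], apply to particular classes of signals. Further bounds are known for wideband block fading [7] and underspread Rayleigh channels [8], [9]. For sparse channels with unknown support, the exact results over all inputs that we know of concern the infinite-bandwidth limit [4] and the high-SNR pre-log [10], [11]. We know of no capacity formula at intermediate SNR, and of no converse that matches the wideband gap.

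In this paper we prove both, working directly with the sampled delay-Doppler channel. The simplest case has paths of equal strength. For every $\theta$ below an absolute constant and every SNR $\rho$, the capacity converges to

$$
\max_{r\ge\rho}\ \frac{\rho}{r}\,\min\big\{C_{coh}(r),\ \log(1+r)-\theta\big\},\tag{1}
$$

where $C_{coh}$ is the limiting coherent capacity. The cost of not knowing the channel therefore vanishes at a finite SNR. The reason is that the output of a Gaussian codebook carries information about the channel even when the codeword is unknown. We compute this information exactly and show that no other signaling scheme does better. In the sub-linear scaling of [1], the same method gives the wideband capacity gap.

Several ingredients have precedents. Blind use of sparsity appears in massive MIMO [12]. The second term of Theorem 1 has the form found for sparse regression with i.i.d. Gaussian designs [13], [14]. The extremal choice in Lemma 1 resembles the passage to a spread family in [15]. Lemma 3 adapts the Stein kernel bound of [16], [17]. The moment calculation in Lemma 2 follows Speicher's central limit argument [18]; see also [19]. The weak Gaussian side channel in Lemma 5 comes from Eldan's stochastic localization, in the form given in [20].

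Section II sets up the model, and Section III states the results. Section IV discusses their consequences and limitations, and Section V concludes. The proofs are in the Appendix.

## II. System Setup

### A. Sparse Delay-Doppler Channel Model

A frame of duration $T$ and bandwidth $W$ has $N=TW$ dimensions. For $\lambda=(l,m)\in\mathbb Z_N^2$, define the time-frequency shift

$$(U_\lambda x)_j=e^{2\pi i mj/N}x_{j-l}.$$

The resolvable bins form a rectangle $\Lambda=\{0,\dots,L-1\}\times\{0,\dots,K-1\}$, with $L,K\le N$ and $M=LK$. The ratio $M/N$ is the product of the delay and Doppler spreads. We use the cyclic form [21] of the virtual representation in [1]:

$$
y=Hx+w,\qquad H=\sum_{\lambda\in\Lambda}h_\lambda U_\lambda,\qquad h_\lambda=D^{-1/2}g_\lambda\mathbf 1\{\lambda\in\mathcal A\}.\tag{2}
$$

Here $w\sim\mathcal{CN}(0,I)$. Each bin belongs to the active set $\mathcal A$ independently with probability $p=D/M$. The gains are independent copies of a fixed circularly symmetric variable $g$, with $E|g|^2=1$, $P(g=0)=0$ and all moments finite. Rayleigh, Nakagami and log-normal gains are included.

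The channel is independent across frames, and both terminals know only its law. The capacity in nats per dimension is

$$C(\rho)=\frac1N\sup_{E\|x\|^2\le\rho N}I(x;y).$$

The coherent capacity $C_{coh}$ is defined in the same way with $I(x;y|H)$.

### B. Sparsity Regimes

Throughout, $N\to\infty$ and, for some fixed $\delta>0$,

$$
N^\delta\le D\le N^{-\delta}M,\qquad M\ge\delta N.\tag{3}
$$

Put $\ell=\log(M/D)\asymp\log N$ and $\theta=D\ell/N$. We consider two regimes.

- **Regime F (fixed entropy):** $\theta$ tends to a positive limit, also denoted $\theta$. Then $M/N$ grows polynomially.
- **Regime W (wideband):** $D\le N^{1-\delta}$. This includes underspread channels with fixed spreads and the power-law sparsity of [1].

### C. On-Off Gaussian Signaling

In the on-off scheme, the transmitter sends $x\sim\mathcal{CN}(0,rI)$ in a fraction $\rho/r$ of the frames and is otherwise silent. No training symbols are sent. We analyze this scheme, and all others, through

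$$
I(x;y)=I(x,H;y)-I(H;y|x)=I(x;y|H)+I(H;y)-I(H;y|x).\tag{4}
$$

The term $I(H;y)$ measures blind learning.

### D. Notation

Let $\tau=N^{-1}\mathrm{tr}$ and $\|B\|_k=(\tau|B|^k)^{1/k}$. An unmarked norm is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm. Discrete entropy is $\mathsf H$. The letter $c$ denotes positive constants, and we ignore the rounding of large numbers to integers.

The $U_\lambda$ form an orthonormal basis for $\|\cdot\|_2$. The product $U_\lambda U_\mu$ is a unimodular multiple of $U_{\lambda+\mu}$. Also $U_\lambda U_\mu=\omega(\lambda,\mu)U_\mu U_\lambda$, where the $N^2\times N^2$ matrix $\omega/N$ is unitary, and

$$
\sum_{\mu\in\mathbb Z_N^2}U_\mu QU_\mu^*=N(\mathrm{tr}\,Q)I.\tag{5}
$$

Expanding the products and using circular symmetry gives

$$
EH^*H=I,\qquad E\|H\|_4^4=2+o(1),\qquad E\|H\|_{2k}^{2k}\le E\Big|\sum_\lambda h_\lambda\Big|^{2k}=O_k(1).\tag{6}
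$$

For $\mathcal S\subseteq\mathcal A$, define

$$H_{\mathcal S}=\sum_{\lambda\in\mathcal S}h_\lambda U_\lambda,\qquad q_{\mathcal S}=\min\{1,\|H_{\mathcal S}\|_2^2\},\qquad A_{\mathcal S}=H_{\mathcal S}H_{\mathcal S}^*+(1-q_{\mathcal S})I.$$

For $a\in[0,\infty]$, let

$$n(a)=P(|g|^2>a),\qquad q(a)=E\big[|g|^2\mathbf 1\{|g|^2>a\}\big].$$

These are the fraction of paths above level $a$ and their share of the power. Finally, let $\mathrm{MP}(dt)=\frac1{2\pi}\sqrt{4/t-1}\,dt$ be the Marchenko–Pastur law on $[0,4]$, and put

$$
\psi(q,r)=\int\log\big(1+r(1-q+qt)\big)\,\mathrm{MP}(dt),\qquad \Theta(r)=\log(1+r)-\psi(1,r).\tag{7}
$$

The function $\psi$ is concave in each argument and nonincreasing in $q$. The function $\Theta$ increases from $0$ to $1$, and $\Theta(r)\sim r^2/2$ as $r\to0$. A closed form for $\psi(1,r)$ is given in [22].

## III. Ergodic Capacity without Channel State Information

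We begin with the coherent benchmark.

**Proposition 1.** *We have $C_{coh}(r)=E\,\tau\log(I+rHH^*)$, attained by $x\sim\mathcal{CN}(0,rI)$. It equals $r-(1+o(1))r^2$ if $r\to0$. In Regime F it converges to $\psi(1,r)$ for fixed $r$.*

*Proof:* See Appendix A. ∎

Three lemmas lead to achievability. The first says that any observation resolves some subset of the paths, while the remaining paths look like white noise.

**Lemma 1.** *Let $Y$ be jointly distributed with $H$. There are a random set $\mathcal S\subseteq\mathcal A$ and a finite-valued variable $Z$ with the following properties.*

1. *$I(Z;Y|H)\le D$, and $I(H;Y)\ge\ell E|\mathcal S|+I(H;Y|Z)-o(D\ell)$.*
2. *For both $\mathcal F=(Y,Z)$ and $\mathcal F=Z$,*
$$E\|E[H|\mathcal F]-H_{\mathcal S}\|_2^2\to0,\qquad E\|E[HH^*|\mathcal F]-A_{\mathcal S}\|_1\to0.$$

*Proof:* See Appendix B. ∎

Since $\mathcal S$ depends on the observation, we need spectral estimates for all subsets at once.

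**Lemma 2.** *With probability tending to one, the following hold uniformly over $\mathcal S\subseteq\mathcal A$.*

1. *Some matrix $G$ satisfies $\|H_{\mathcal S}-G\|_2=o(1)$ and $\|G\|_4^4\le2q_{\mathcal S}^2+o(1)$.*
2. *In Regime F, uniformly for $s$ in a compact subset of $(0,\infty)$,*
$$\tau\log(sI+H_{\mathcal S}H_{\mathcal S}^*)=\int\log(s+q_{\mathcal S}t)\,\mathrm{MP}(dt)+o(1).$$

*Proof:* See Appendix C. ∎

The third lemma says that a Gaussian mixture has nearly maximal entropy if one sample does not help to estimate its covariance.

**Lemma 3.** *Let $Y$ be a complex random vector and $Z$ a finite-valued variable. Let $\Sigma=\Sigma(H)$ be Hermitian with spectrum in $[1/b,b]$, where $b\ge2$. Put $\Sigma_0=E[\Sigma|Z]$ and*

$$\Xi_1=E\|\Sigma-\Sigma_0\|_F^2,\quad \Xi_2=E\|E[\Sigma|Y,Z]-\Sigma_0\|_F^2,\quad \Xi_3=E\,\mathrm{KL}\big(P_{Y|H,Z}\,\|\,\mathcal{CN}(0,\Sigma)\big).$$

*Then, for $0<\epsilon<1/4$,*

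$$I(H;Y|Z)\ge E\log\det\Sigma_0-E\log\det\Sigma-b^{O(1)}\Big(\epsilon\,\Xi_1+\frac{\Xi_2+\Xi_3}{\epsilon}\Big).$$

*Proof:* See Appendix D. ∎

For the converse, we first bound $I(x,H;y)$. Define

$$\Phi(r)=\sup_a\big[\tfrac12r^2q(a)^2-\theta n(a)\big].$$

**Lemma 4.** *Uniformly over input laws with $E\|x\|^2=rN$ and $r$ bounded:*

1. *in Regime F, $\ N^{-1}I(x,H;y)\le\inf_a[\theta n(a)+\psi(q(a),r)]+o(1)$;*
2. *in Regime W, $\ N^{-1}I(x,H;y)\le r-\tfrac12r^2-\Phi(r)+O(r^3)+o(\theta+r^2)$.*

*Proof:* See Appendix E. ∎

The remaining difficulty is that tones, pulses and similar inputs make $I(H;y|x)$ small. The next definition separates them from the other inputs.

**Definition 1.** Let $[u]$ be the norm on $\mathbb C^N$ given by

$$[u]^2=\max\Big\{\frac1M\Big\|\sum_{\mu\in\Lambda-\Lambda}U_\mu uu^*U_\mu^*\Big\|,\ \ \frac1N\max_{\mathcal T\subset\mathbb Z_N^2,\ |\mathcal T|\le\ell^5}\Big\|\sum_{\mu\in\mathcal T}U_\mu uu^*U_\mu^*\Big\|\Big\}.$$

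In Regime F, take $\eta=1/4$ and let $\beta$ be a sufficiently large absolute constant. In Regime W, fix $\eta\in(0,1/4]$ and take $\beta=\ell^2$ and $r_0=\sqrt\theta/\ell^{10}$.

- A vector $x$ is *regular* if some $u$ satisfies $\|x-u\|\le\eta\|x\|$ and $[u]^2\le\beta$.
- It is *repetitive* if $|\langle x,U_\mu x\rangle|>\eta\|x\|^2$ for at least $\ell^{11}$ shifts $\mu$.

Call $E\|x\|^2-I(x;y)$ the *shortfall* of an input law. Inputs that are irregular or repetitive have a large shortfall.

**Lemma 5.** *Let $E\|x\|^2=rN$, with $N$ large.*

1. *If the law is supported on irregular vectors whose energies are within a factor two of each other, its shortfall is at least $\eta^2rN/8$.*
2. *In Regime W, if it is supported on repetitive vectors of energy at least $r_0N$, its shortfall is at least $c_\eta\ell\sqrt\theta\,rN$.*

*Proof:* See Appendix F. ∎

The other inputs necessarily convey information about the channel. Write $\mathcal J(x)=I(H;Hx+w)$ for deterministic $x$.

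**Lemma 6.** *The following hold uniformly over regular $x$ with $\|x\|^2=rN\le N$, for large $N$.*

1. *In Regime F, if $|g|^2\ge a_0>0$ and $r\ge\ell^{-1/2}$, then $\mathcal J(x)/N\ge\min\{\theta,c_0a_0r\}-o(1)$, where $c_0>0$ is absolute.*
2. *In Regime W, for every $\epsilon>0$ one can choose $\eta$ so that $\mathcal J(x)/N\ge(1-\epsilon)(\theta+\theta_g)$ whenever $r\ge r_0$ and $x$ is not repetitive. Here*
$$\theta_g=\frac DN\,\iota\big(\sqrt{N/D}\big),\qquad \iota(s)=I\big(g;\sqrt s\,g+\mathcal{CN}(0,1)\big).$$
3. *In Regime W, if $r<r_0$, then $\mathcal J(x)\ge c\ell\sqrt\theta\,rN$.*

*Proof:* See Appendix G. ∎

We can now state the main results.

**Theorem 1 (Gaussian signaling).** *In Regime F, for every $\theta>0$ and $r>0$, the input $x\sim\mathcal{CN}(0,rI)$ satisfies*

$$
\frac{I(x;y)}N\to\inf_a\big[\theta n(a)+\psi(q(a),r)\big]-\inf_a\big[\theta n(a)+\log\big(1+r(1-q(a))\big)\big].\tag{8}
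$$

*Proof:* See Appendix H. ∎

**Theorem 2 (Capacity at every SNR).** *There is an absolute constant $c_*>0$ with the following property. In Regime F, suppose that $|g|^2\ge a_0>0$ almost surely and $\theta\le c_*a_0^3$. Then, for every $\rho>0$,*

$$
C(\rho)\to\max_{r\ge\rho}\frac\rho r f(r),\qquad f(r)=\inf_a\big[\psi(q(a),r)-\theta(1-n(a))\big].\tag{9}
$$

*On-off Gaussian signaling attains this limit. Even without the condition $\theta\le c_*a_0^3$, we have $C(\rho)\to\psi(1,\rho)$ whenever $a_0\Theta(\rho)\ge\theta$.*

*Proof:* See Appendix I. ∎

**Theorem 3 (Wideband capacity).** *In Regime W, let $\rho\to0$ with $\rho\ge1/N$. For every gain law allowed in Section II,*

$$
\rho-C(\rho)=(1+o(1))\min_{r\ge\rho}\frac\rho r\,\Gamma(r),\qquad \Gamma(r)=\frac{r^2}2+\theta+\theta_g+\Phi(r).\tag{10}
$$

*On-off Gaussian signaling attains this gap.*

*Proof:* See Appendix J. ∎

## IV. Discussion of Results

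### A. Blind Learning and Exact Coherence

When $|g|=1$, the pair $(n(a),q(a))$ is either $(0,0)$ or $(1,1)$, so (9) reduces to (1). Define $\rho_1$ and $\rho_2$ by

$$\log(1+\rho_1)-\frac{\rho_1}{1+\rho_1}=\theta,\qquad\Theta(\rho_2)=\theta.$$

For small $r$, $\psi(1,r)=r-r^2+\frac53r^3+O(r^4)$ exceeds $r/(1+r)$. Hence $\rho_1<\rho_2$ for small $\theta$, and

$$
\lim C(\rho)=\begin{cases}\rho/(1+\rho_1),&\rho\le\rho_1,\\ \log(1+\rho)-\theta,&\rho_1\le\rho\le\rho_2,\\ \psi(1,\rho),&\rho\ge\rho_2.\end{cases}
$$

One can view the path positions as a second user of rate $\theta$. The output can carry $\log(1+\rho)$ nats per dimension, of which the data can use at most $\psi(1,\rho)$. Learning the channel costs nothing when $\theta$ fits into the difference. By the last assertion of Theorem 2, this happens at a finite SNR for every $\theta<1$.

### B. Wideband Optimality and Peaky Signaling

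Fix the delay and Doppler spreads, and let $N_c=N/D$ be the coherence dimension of [1]. Then $\theta\sim(\log N_c)/N_c$. For Rayleigh gains,

$$\theta_g\sim\theta/2,\qquad n(a)=e^{-a},\qquad q(a)=(1+a)e^{-a}.$$

Numerically, $\Gamma(r)/r$ is smallest at $r_1\approx1.19\sqrt\theta$. Thus, for $1/N\le\rho\le r_1$,

$$\rho-C(\rho)\sim\kappa\,\rho\sqrt{\frac{\log N_c}{N_c}},\qquad\kappa\approx1.87.$$

For $\rho\ge r_1$, continuous Gaussian signaling attains the optimal gap, so peaky signals give no advantage at this order. Discarding $I(H;y)$ in (4), as in [4], [5], would give $\sqrt6\approx2.45$ in place of $\kappa$. Blind learning therefore affects the leading term.

For Rayleigh gains, $\Gamma(r)\ge r^2+\theta_g$ shows that the coherent second-order term is attained if and only if $\rho^2N_c/\log N_c\to\infty$. With $N_c=\rho^{-\mu}$, this means $\mu>2$. The training scheme of [1] needs $\mu>3$, whereas the exponent $2$ agrees with the block-fading capacity result of [3].

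### C. Scope of the Results

The model places the paths on the resolution grid and treats each frame cyclically. Regime F is necessarily overspread; underspread channels are covered by Theorem 3. The converse in Theorem 2 requires small $\theta$ and gains bounded away from zero. For Rayleigh gains at fixed $\theta$, we prove only that (8) is achievable. Our error estimates decay slowly with $N$, and we make no claim about decoding complexity.

## V. Conclusions

We have determined the limiting non-coherent capacity of the sparse delay-Doppler channel at every SNR for a range of positive channel entropies. We have also determined its wideband capacity gap for general gain laws. In both cases, a Gaussian codebook with a suitable duty cycle is optimal among all inputs, and the answer depends on how much of the channel can be identified blindly.

Open problems include a converse at fixed entropy for Rayleigh gains or large $\theta$, paths that lie off the grid, and efficient receivers that achieve these rates.

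## Appendix

### A. Proof of Proposition 1

If $Q=Exx^*$, then $I(x;y|H)\le E\log\det(I+HQH^*)$, with equality for centered circular Gaussian $x$. The right side is concave in $Q$. It is invariant under $Q\mapsto U_\mu QU_\mu^*$, because conjugating $H$ by $U_\mu$ only rotates the phases of its gains. By (5), $Q=rI$ is optimal.

The low-SNR expansion follows from (6) and

$$t-t^2/2\le\log(1+t)\le t-t^2/2+t^3/3\qquad(t\ge0).$$

The limit in Regime F follows from Lemma 2. Uniform integrability holds because $\tau\log(I+rHH^*)\le r\|h\|^2$.

We also record two consequences of Jensen's inequality and (6), where $rN=\mathrm{tr}\,Q$:

$$
I(x;y)\le I(x;y|H)\le\log\det(I+Q),\qquad I(x,H;y)\le N\log(1+r).\tag{11}
$$

∎

### B. Proof of Lemma 1

**Choice of the set.** Consider all random sets $\mathcal S\subseteq\mathcal A$, with arbitrary dependence on $(H,Y)$. Choose one that comes within $1$ of the supremum of

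$$E|\mathcal S|-\ell^{-1/2}\mathsf H(\mathcal S|Y).$$

Comparison with the empty set gives $\mathsf H(\mathcal S|Y)\le\sqrt\ell(D+1)$. For any random $\mathcal S'\subseteq\mathcal A\setminus\mathcal S$, comparison with $\mathcal S\cup\mathcal S'$ gives

$$
E|\mathcal S'|\le1+\ell^{-1/2}\mathsf H(\mathcal S'|Y,\mathcal S).\tag{12}
$$

Replace gains of modulus above $\ell$ by zero, and round the others toward zero on a grid of mesh $1/\ell$. Denote the resulting coefficients and matrix by $\tilde h$ and $\tilde H$. Then $E\|h-\tilde h\|^2\to0$, and each rounded gain takes $O(\ell^4)$ values. Set $Z=(\mathcal S,\tilde h_{\mathcal S})$.

We have $I(Z;Y|H)\le\mathsf H(\mathcal S|H)\le D\log2$ and $\mathsf H(Z|Y)=o(D\ell)$. Since $P(\mathcal S=s)\le p^{|s|}$, also $\mathsf H(Z)\ge\ell E|\mathcal S|$. Part 1 now follows from

$$I(H;Y)=\mathsf H(Z)-\mathsf H(Z|Y)+I(H;Y|Z)-I(Z;Y|H).$$

**The remaining paths cannot be predicted.** Put $e=\tilde h-\tilde h_{\mathcal S}$. Let $v\in\mathbb C^\Lambda$ be a function of $(Y,\mathcal S,X)$, where $\mathsf H(X|\mathcal S)=O(D\log\ell)$. We claim that

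$$
E|\langle e,v\rangle|\le o(1)\big(E\|v_{\mathcal A}\|^2\big)^{1/2}+O(\ell^{-3/2})\big(E\|v\|^2\big)^{1/2}.\tag{13}
$$

List the $\ell^3D$ largest coordinates of $v$, and let $\mathcal S'$ consist of the listed bins in $\mathcal A\setminus\mathcal S$. A subset of this list with expected size at most $D$ has entropy $O(D\log\ell)$. Hence (12) gives $E|\mathcal S'|=o(D)$. Since $E\sum|h_\lambda|^4=O(1/D)$, Cauchy–Schwarz gives $E\|e_{\mathcal S'}\|^2=o(1)$. This accounts for the first term of (13).

Off the list, $|v_\lambda|\le\|v\|/\sqrt{\ell^3D}$. Together with $E(\sum|h_\lambda|)^2=O(D)$, this gives the second term.

Taking $v=E[e|Y,Z]$ in (13) yields $E\|v\|^2=o(1)$. This proves the assertion about $E[H|Y,Z]$.

**The quadratic term.** Let $B=B(Y,Z)$ be Hermitian with $\|B\|\le1$. Define

$$\mathcal B_{\lambda\mu}=\tau\big(U_\lambda^*(B-\tau(B)I)U_\mu\big),\qquad k=\tilde h+\tilde h_{\mathcal S}.$$

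Then $\|\mathcal B\|\le2$, the diagonal of $\mathcal B$ vanishes, and

$$
\tau\big(B(\tilde H\tilde H^*-\tilde H_{\mathcal S}\tilde H_{\mathcal S}^*)\big)=\tau(B)\|e\|^2+\mathrm{Re}\langle e,\mathcal Bk\rangle.\tag{14}
$$

Form $\mathcal T$ by keeping each element of $\mathcal A$ independently with probability $1/\ell$, and put $v=\ell\mathcal Bk_{\mathcal T}$. The pair $(\mathcal T,k_{\mathcal T})$ has entropy $O(D)$, so (13) applies to $v$. Moreover, $E\langle e,v\rangle=E\langle e,\mathcal Bk\rangle$ and $E\|v\|^2=O(\ell)$.

For $\lambda\ne\mu$ we have $|\mathcal B_{\lambda\mu}|=|\tau(BU_{\mu-\lambda})|$, and $\sum_\nu|\tau(BU_\nu)|^2\le1$. Computing the sampling variance therefore gives

$$E\|v_{\mathcal A}\|^2\le E\|\mathcal Bk\|^2+\frac{4\ell^3}{D}\,E\max_{\nu\ne0}|\mathcal A\cap(\mathcal A+\nu)|.$$

The pairs $(\lambda,\lambda+\nu)$ can be split into three families of disjoint pairs. Each intersection size is thus a sum of three binomial variables with total mean at most $pD$. By Chernoff's bound, the expected maximum is $O(pD+\log N)$. Hence $E\|v_{\mathcal A}\|^2=O(1)$ by (3).

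By (13), the last term of (14) has expectation $o(1)$, uniformly in $B$. Also $\|e\|^2=1-\|\tilde h_{\mathcal S}\|^2+o(1)$ in $L^1$. Trace norm duality now shows that $E[\tilde H\tilde H^*|Y,Z]$ is within $o(1)$, in expected $\|\cdot\|_1$, of

$$\tilde H_{\mathcal S}\tilde H_{\mathcal S}^*+(1-\|\tilde h_{\mathcal S}\|^2)I.$$

Removing the rounding costs $o(1)$, which proves part 2 for $\mathcal F=(Y,Z)$. Both rounded approximants are functions of $Z$, so Jensen's inequality gives the case $\mathcal F=Z$. ∎

### C. Proof of Lemma 2

Enumerate the active paths in random order. Condition on their number $d\le2D$ and on coefficients satisfying $\sum|h_k|^2=1+o(1)$ and $\sum|h_k|^4=O(1/D)$. These conditions hold with probability tending to one. The positions $\lambda_k$ are then uniform without replacement.

For $\sigma\in\{0,\pm1\}^d$, write $H_\sigma=\sum\sigma_kh_kU_{\lambda_k}$ and $q_\sigma=\|H_\sigma\|_2^2$. We prove both assertions for all $H_\sigma$.

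Suppose that, before each position is revealed, we form a list of $\ell^3D$ bins from the positions already revealed. The probability that at least $D/\sqrt\ell$ paths land in their lists is at most

$$
2^{2D}(2\ell^3p)^{D/\sqrt\ell}\le e^{-D\sqrt\ell/2}.\tag{15}
$$

This permits a union bound over $e^{O(D)}$ such procedures. Any $D/\sqrt\ell$ paths have total power $O(\ell^{-1/4})$.

**Part 1.** Let $\chi(t)=t^2$ for $t\le\ell$ and $\chi(t)=2\ell t-\ell^2$ otherwise. Since $t^2-\chi(t)$ is convex, Klein's trace inequality gives, for Hermitian $A$ and $B$,

$$\tau\chi(A+B)\le\tau\chi(A)+\tau(\chi'(A)B)+\tau(B^2).$$

Build a matrix $G$ by examining the terms of $H_\sigma$ in order. At each step, list the $\ell^3D$ largest coordinates of $v_\lambda=\tau(G^*\chi'(GG^*)U_\lambda)$. Add the next term only if its position is off the list. By (15), the final matrix satisfies $\|H_\sigma-G\|_2=o(1)$ for all $\sigma$ simultaneously.

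Since $\|v\|\le3\ell$, every added term has $|v_{\lambda_k}|\le3/\sqrt{\ell D}$. Adding a term $hU$ changes $GG^*$ by $hUG^*+\bar hGU^*+|h|^2I$. Using $\chi'(t)\le2t$ and $\tau(UG^*)=0$, we find that $\tau\chi(GG^*)$ increases by at most

$$\frac{6|h|}{\sqrt{\ell D}}+4|h|^2\|G\|_2^2+|h|^4+2|h|^2|\tau(UG^*UG^*)|.$$

Summed over the steps, the second term is at most $2q_\sigma^2$, and the first and third are $o(1)$. The sum of the last terms is at most

$$2\sum_k|h_k|^2\sum_{i,j\ne k}|h_i||h_j|\,\mathbf 1\{\lambda_i+\lambda_j=2\lambda_k\}.$$

This quantity does not depend on $\sigma$. Its expectation is $O(p)$, since each indicator has probability $O(1/M)$. Thus $\tau\chi(GG^*)\le2q_\sigma^2+o(1)$.

Finally, delete the singular values of $G$ above $\sqrt\ell$. Since $\chi(t)\ge\ell t$ for $t\ge\ell$, this changes $G$ by $O(\ell^{-1/2})$ in $\|\cdot\|_2$. The resulting matrix proves part 1.

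**Part 2.** By equicontinuity, it suffices to fix $s$. Write

$$F(G)=\tau\log(sI+GG^*)=\frac1N\log\left|\det\begin{pmatrix}i\sqrt s\,I&G\\G^*&i\sqrt s\,I\end{pmatrix}\right|.$$

The inverse of the block matrix has norm at most $s^{-1/2}$. By Hölder's inequality, the first and third derivatives of $F$ in direction $B$ are $O(\|B\|_2)$ and $O(\|B\|_3^3)$.

We first show that the signs do not matter. Let $G=H_\sigma$ and $B=H_{\sigma'}$ use disjoint sets of paths. The derivative of $F$ at $G$ in direction $B$ has the form $\mathrm{Re}\sum\sigma_k'h_kv_{\lambda_k}$, where $v$ depends only on $G$ and $\|v\|=O(1)$. Reveal the positions in $G$ first, and list the $\ell^3D$ largest coordinates of $v$. By (15), this derivative is $o(1)$ for all such pairs simultaneously.

Replace $B$ by its approximation from part 1 and apply Taylor's formula. The second-order terms cancel, so

$$|F(G+B)-F(G-B)|=O(q_{\sigma'}^{3/2})+o(1).$$

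Any change of signs can be made in at most $m$ groups, each of power at most $2/m$. It therefore changes $F$ by $O(m^{-1/2})+o(1)$. Since $m$ is arbitrary, we may replace $F(H_\sigma)$ by its average over independent uniform signs on the same set of paths.

Now expand the sign average of $\tau((H_\sigma H_\sigma^*)^j)$. Up to $O_j(1/D)$, it is a sum over pairings of the $2j$ factors, with one freely summed path index for each pair. There are three types of pairing.

- Each noncrossing pairing contributes $q_\sigma^j$.
- Suppose that two unstarred factors, or two starred factors, are paired. A nonzero trace then determines twice their position from the other indices. This leaves at most four choices, so the contribution is $O(\max|h_k|^2)=o(1)$.
- In every other pairing, the trace is a product of factors $\omega(\lambda_k,\lambda_l)^{\pm1}$, one for each crossing. Fix all indices except those of one crossing. The remaining bilinear sum is $O(\|\Omega\|\sum|h_k|^4)$, where $\Omega=(\omega(\lambda,\mu))_{\lambda,\mu\in\mathcal A}$.

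The restriction of $\omega$ to $\Lambda\times\Lambda$ has operator norm at most $N$ and Frobenius norm $M$. Separating distinct from repeated indices gives

$$E\,\mathrm{tr}(\Omega\Omega^*)^2\le p^4N^2M^2+O(D^3)=o(D^4)$$

in Regime F. Hence $\|\Omega\|=o(D)$ with probability tending to one, and the third type is negligible.

The $j$th moment is therefore $q_\sigma^j$ times the $j$th Catalan number, up to a uniform $o(1)$. These are the moments of the scaled Marchenko–Pastur law, which they determine. Part 2 follows. ∎

### D. Proof of Lemma 3

Condition on $Z$, multiply $Y$ by $\sqrt2\,\Sigma_0^{-1/2}$, and pass to real coordinates. The reference law becomes the standard Gaussian $\gamma_0$. The spectrum of $\Sigma$ now lies in $[b^{-2},b^2]$, and the $\Xi_i$ change by factors at most $b^{O(1)}$.

Let $Y_t=\sqrt t\,Y+\sqrt{1-t}\,\xi$, where $\xi\sim\gamma_0$ is independent. Let $p_t$ be its density given $(H,Z)$. Put $\Sigma_t=t\Sigma+(1-t)I$ and $\gamma_t=\mathcal N(0,\Sigma_t)$. The relative de Bruijn identity states that

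$$\frac d{dt}\mathrm{KL}(p_t\|\gamma_t)=\frac1{2t}\int\|\nabla\log(p_t/\gamma_t)\|^2p_t.$$

Hence, for some $s\in[1-\epsilon,1)$, the vector $v=\Sigma_s\nabla\log(p_s/\gamma_s)(Y_s)$ satisfies $E\|v\|^2\le2b^4\Xi_3/\epsilon$.

Set $t=(1-\epsilon)s$ and realize $Y_t=\sqrt{1-\epsilon}\,Y_s+\sqrt\epsilon\,\xi'$, with $\xi'\sim\gamma_0$ independent. Let $F$ be a smooth, compactly supported vector field, which may depend on $Z$. Evaluate it at $Y_t$. Integration by parts in $Y_s$ and $\xi'$ gives

$$
\begin{aligned}
E[\langle Y_t,F\rangle-\mathrm{div}F]&=\sqrt{1-\epsilon}\,E\langle v,F\rangle+t\,E\,\mathrm{tr}\big((\Sigma-I)\nabla F\big)\\
&=\sqrt{1-\epsilon}\,E\langle v,F\rangle+\frac t{\sqrt\epsilon}E\big\langle(E[\Sigma|Y,Z]-I)\xi',F\big\rangle.
\end{aligned}
$$

The left side equals $E\langle\nabla\log(dP_{Y_t|Z}/d\gamma_0),F\rangle$. By duality, the mean relative Fisher information of $P_{Y_t|Z}$ is at most $(4b^4\Xi_3+2\Xi_2)/\epsilon$. The Gaussian logarithmic Sobolev inequality bounds relative entropy by half the relative Fisher information [17, Eq. (1.1)]. Therefore

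$$
I(H;Y|Z)\ge I(H;Y_t|Z)\ge E\,\mathrm{KL}(p_t\|\gamma_0)-\frac{2b^4\Xi_3+\Xi_2}{\epsilon}.\tag{16}
$$

Let $\phi=\log(\gamma_t/\gamma_0)$, so that $\mathrm{KL}(p_t\|\gamma_0)\ge\int\phi\,p_t$. If $e_i\ge-1$ are the eigenvalues of $\Sigma_t-I$, then

$$\log E_{\gamma_t}e^{-\epsilon(\phi-E_{\gamma_t}\phi)}=\frac12\sum_i\big[\epsilon e_i-\log(1+\epsilon e_i)\big]\le\epsilon^2\sum_ie_i^2.$$

Since $E\,\mathrm{KL}(p_t\|\gamma_t)\le\Xi_3$, the Donsker–Varadhan inequality yields

$$E\,\mathrm{KL}(p_t\|\gamma_0)\ge E\,\mathrm{KL}(\gamma_t\|\gamma_0)-\Xi_3/\epsilon-\epsilon\,\Xi_1.$$

Finally, $\frac d{dt}\mathrm{KL}(\gamma_t\|\gamma_0)\le\frac12b^2\|\Sigma-I\|_F^2$ and $1-t\le2\epsilon$. We may thus replace $\gamma_t$ by $\gamma_1$ at a cost of $\epsilon b^2\Xi_1$. In the original coordinates,

$$E\,\mathrm{KL}(\gamma_1\|\gamma_0)=E\log\det\Sigma_0-E\log\det\Sigma.$$

Substitution in (16) completes the proof. ∎

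### E. Proof of Lemma 4

Fix $a$ and $\epsilon>0$. Let the side information $X$ consist of the positions of the paths with $|g_\lambda|^2>a$, and their gains observed in independent $\mathcal{CN}(0,\epsilon)$ noise. Uniformly in $a$,

$$
I(X;H)\le n(a)D\ell+O_\epsilon(D).\tag{17}
$$

Put $\hat H=E[H|X]$ and $\hat q=E\|\hat H\|_2^2$, so that $q(a)-\epsilon\le\hat q\le q(a)$. The coefficients remain independent given $X$. Therefore

$$A:=E[HH^*|X]=\hat H\hat H^*+vI,\qquad v=\sum_\lambda\mathrm{Var}(h_\lambda|X),$$

and $v\to1-\hat q$ in $L^1$. With $Q=Exx^*$, the Gaussian maximum entropy bound gives

$$I(x,H;y)\le I(X;H)+E\log\det\big(I+E[HQH^*|X]\big).$$

The phases of the gains and of their noisy observations can be rotated together. The symmetry argument of Appendix A thus bounds the last term by $NE\,\tau\log(I+rA)$.

If $\hat q>0$, then $\hat H/\sqrt{\hat q}$ again has the form (2), with $n(a)D$ paths on average. Lemma 2 gives $E\,\tau\log(I+rA)\to\psi(\hat q,r)$ in Regime F; this limit is immediate if $\hat q=0$. Letting $\epsilon\to0$ proves part 1. Uniformity follows because the bounds are uniformly Lipschitz in $r$.

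For part 2, we have $E\tau A=1$. Jensen's inequality and (6) give $E\tau A^3=O(1)$. Circular symmetry gives

$$E\tau A^2=E(\tau A)^2+\sum_{\lambda\ne\mu}E|\hat h_\lambda|^2E|\hat h_\mu|^2\ge1+\hat q^2(1-1/M).$$

Apply $\log(1+t)\le t-t^2/2+t^3/3$, optimize over $a$, and let $\epsilon\to0$. ∎

### F. Proof of Lemma 5

**The norm of white noise.** We first show that $\xi\sim\mathcal{CN}(0,I)$ satisfies

$$
E[\xi]^2=O\big(1+(N/M)\log N\big),\tag{18}
$$

with an absolute implied constant. Here $E[\xi]^2$ is the mean of the squared norm.

For the second quantity in Definition 1, apply Gershgorin's theorem to the Gram matrix. This gives the bound

$$N^{-1}\Big(\|\xi\|^2+\ell^5\max_{\mu\ne0}|\langle\xi,U_\mu\xi\rangle|\Big).$$

Each $U_\mu$ with $\mu\ne0$ is a traceless unitary. By Bernstein's inequality, the expected maximum is $O(\sqrt{N\log N})$, so the displayed expression has expectation $1+o(1)$.

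For the first quantity, let $\phi=L^{-1/2}\mathbf 1_{[0,L)}$ and $\phi_\nu=U_\nu\phi$. Expanding $\phi\phi^*$ in the basis $U_\mu$ and summing characters gives

$$
\sum_{\nu\in\mathbb Z_N^2}\langle\phi_\nu,Q\phi_\nu\rangle\,\phi_\nu\phi_\nu^*=\sum_{\mu\in\mathbb Z_N^2}|\langle\phi,U_\mu\phi\rangle|^2\,U_\mu QU_\mu^*.\tag{19}
$$

The box $\mathcal R=\{0\le l\le L/2,\ 0\le m\le N/(4L)\}$ has at least $N/8$ points, and $|\langle\phi,U_\mu\phi\rangle|\ge1/3$ on it. The set $\Lambda'=\Lambda-\Lambda-\mathcal R$ has at most $6M+N$ points. Apply (19) to $Q=\sum_{\mu\in\Lambda'}U_\mu\xi\xi^*U_\mu^*$ and use (5). We obtain

$$\Big\|\sum_{\mu\in\Lambda-\Lambda}U_\mu\xi\xi^*U_\mu^*\Big\|\le72\max_\nu\langle\phi_\nu,Q\phi_\nu\rangle.$$

Each term in this maximum has the form $\xi^*B_\nu\xi$, where $\mathrm{tr}\,B_\nu=|\Lambda'|$ and $0\preceq B_\nu\preceq NI$. Hence $E\exp(\xi^*B_\nu\xi/(2N))\le e^{|\Lambda'|/N}$. The expected maximum is at most $2|\Lambda'|+4N\log N$, which proves (18).

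In both regimes we may therefore assume $\beta\ge64E[\xi]^2/\eta^2$.

**Part 1.** Put $t=\eta^2/8$, $z=\sqrt t\,x+\xi$ and $\hat x=E[x|z]$. The estimation error is

$$u=x-\hat x=\big(E[\xi|z]-\xi\big)/\sqrt t.$$

By Jensen's inequality, $E[u]^2\le4E[\xi]^2/t\le\beta/2$. Thus $[u]^2\le\beta$ with probability at least $1/2$. On this event, irregularity forces $\|\hat x\|>\eta\|x\|$. The energies are within a factor two, so $E\|\hat x\|^2\ge\eta^2rN/4$. Consequently,

$$I(x;y)\le I(x;z)+I(x;y|z,H)\le trN+E\|u\|^2\le(1-\eta^2/8)rN.$$

**Part 2.** Let $m=\ell^{11}$. For each $x$, choose distinct shifts $\mu_1,\dots,\mu_m$ and fourth roots of unity $s_i$ such that $\mathrm{Re}\,s_i\langle x,U_{\mu_i}x\rangle\ge\eta\|x\|^2/2$. Reveal this choice to the receiver, at a cost of $O(\ell^{12})$ nats, and condition on it.

The matrix $B=m^{-1}\sum s_iU_{\mu_i}$ satisfies $\|B\|\le1$, $\|B\|_2^2=1/m$ and $\|Bx\|\ge\eta\|x\|/2$. Let $P$ be the spectral projection of $B^*B$ onto $[\eta^2/8,1]$. Then

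$$\tau P\le\zeta:=\frac8{m\eta^2},\qquad\|Px\|^2\ge\frac{\eta^2}8\|x\|^2.$$

Write $r'N=E\|Px\|^2$. By (11) and Fischer's determinant inequality, the conditional shortfall is at least

$$N\big[r'-\zeta\log(1+r'/\zeta)\big]\ge cNr'\min\{1,r'/\zeta\}\ge c_\eta\ell\sqrt\theta\,E\|x\|^2.$$

Average over the revealed choice. Its cost is negligible, because $\ell\sqrt\theta\,r_0N=D\ell^{-8}$. ∎

### G. Proof of Lemma 6

Let $u$ be as in Definition 1, and let $\mathcal E=rN/D$ be the energy per path. For a bin $\lambda$, form the statistic

$$z=\frac{\sqrt D\,\langle U_\lambda u,y\rangle}{\|x\|^2}=\sum_{\mu\in\mathcal A}\alpha_\mu g_\mu+w',\qquad\alpha_\mu=\frac{\langle U_\lambda u,U_\mu x\rangle}{\|x\|^2}.$$

The Gaussian noise $w'$ has variance at most $4/\mathcal E$. Regularity gives

$$
|\alpha_\lambda-1|\le\eta,\qquad p\sum_{\mu\in\Lambda}|\alpha_\mu|^2\le\frac\beta{\mathcal E},\qquad\sum_{\mu\in\mathcal T}|\alpha_\mu|^2\le\frac\beta r\quad(|\mathcal T|\le\ell^5).\tag{20}
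$$

**Information about the positions.** In parts 1 and 2, $\mathcal E/\beta\to\infty$. Fix $0<2t<R$. Reveal the part $H^>$ of the channel with $|g_\mu|>R$, and subtract its contribution from $y$. The remaining bins are independent. Each is active with probability at most $p$, and their contribution to $z$ has variance at most $2\beta/\mathcal E$.

Consider the test $|z|\ge t$. If $\lambda$ is active with $|g_\lambda|\ge2t$, Chebyshev's inequality shows that the test succeeds with probability $1-o(1)$. Let $P_0$ bound its probability of success given only $H^>$.

For an indicator $b$, we have $I(b;y)\ge P(b=1)\,\mathrm{KL}(P_{y|b=1}\|P_y)$. Apply data processing to the test, and sum over the independent bins. This gives

$$
I(\mathcal A;y|H^>)\ge D\big(P(2t\le|g|\le R)-o(1)\big)\log(1/P_0)-D.\tag{21}
$$

**Part 1.** Take $t=\sqrt{a_0}/2$. By the last bound in (20), fewer than $\ell^5$ bins have $|\alpha_\mu|>\ell^{-2}$. The probability that any of them is active is at most $p\ell^5$. Bernstein's inequality for the other bins, together with the Gaussian tail of $w'$, allows us to take

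$$P_0=p\ell^5+5\exp\big(-c\min\{a_0\mathcal E/\beta,\ t\ell^2/R\}\big).$$

Substitute this into (21), and let $N\to\infty$ and then $R\to\infty$.

**Part 2.** Outside at most $\ell^{11}$ bins, $|\alpha_\mu|\le2\eta$. Also $\mathcal E\ge\ell^{-10}\sqrt{N/D}$, so the interference variance satisfies $\sigma^2\le N^{-\delta/3}$.

For independent centered real variables bounded by $B$, with total variance at most $\sigma^2$, Bennett's inequality bounds the probability that their sum exceeds $s$ by $(e\sigma^2/(sB))^{s/B}$. Apply it to the real and imaginary parts, with $s=t/4$ and $B=2\eta R$. If $\eta\le\delta t/(48R)$, the bound is $O(N^{-2})$. We may therefore take $P_0=O(p\ell^{11})$, and (21) becomes

$$I(\mathcal A;y|H^>)\ge D\ell\big(P(2t\le|g|\le R)-o(1)\big).$$

We next bound the information about the gains. Let $P_\lambda$ project onto the span of $\{U_\mu x:\mu\in\mathcal A\setminus\{\lambda\}\}$, and let $P$ project onto the span over all of $\mathcal A$. Since $P_\lambda$ is independent of the event $\lambda\in\mathcal A$,

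$$E\sum_{\lambda\in\mathcal A}\|P_\lambda U_\lambda u\|^2\le p\,E\sum_{\lambda\in\Lambda}\|PU_\lambda u\|^2\le D^2\beta=o(D\|x\|^2).$$

Thus $\|P_\lambda U_\lambda x\|\le\|x\|/2$ for all but $o(D)$ paths in expectation. Projecting out the other paths gives

$$I(H;y|\mathcal A)\ge(D-o(D))\,\iota(3\mathcal E/4)\ge N\theta_g-o(D\ell).$$

Here we used $0\le\iota'(s)\le1/s$, which holds because $\iota'$ is the minimum mean squared error [23].

By revealing which paths are large and then bounding each large gain separately, we also get

$$I(H^>;y|\mathcal A)\le O(D)+DP(|g|>R)\log(1+N).$$

The chain rule gives

$$\mathcal J(x)\ge I(\mathcal A;y|H^>)+I(H;y|\mathcal A)-I(H^>;y|\mathcal A).$$

Choose $t$ small and $R$ large, and then choose $\eta$ as above. This proves part 2.

**Part 3.** Given $\lambda\in\mathcal A$, write $z=\alpha_\lambda g_\lambda+z'$. The variable $z'$ is independent of $g_\lambda$, is symmetric, and has variance at most $\sigma^2=(\beta+4)/\mathcal E$. Put $s=\min\{1,1/\sigma\}$, and consider the bounded function

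$$\sin(s\,\mathrm{Re}\,z)\cdot\mathrm{sign}\sin\big(s\,\mathrm{Re}(\alpha_\lambda g_\lambda)\big).$$

Its mean is zero under the product of the marginals. Under the joint law its mean is

$$E\big|\sin\big(s\,\mathrm{Re}(\alpha_\lambda g_\lambda)\big)\big|\;E\cos(s\,\mathrm{Re}\,z')\ge cs.$$

Pinsker's inequality gives $I(g_\lambda;z\mid\lambda\in\mathcal A)\ge cs^2$. Summing over the independent bins yields $\mathcal J(x)\ge cD\min\{1,\mathcal E/\ell^2\}$. Since $\mathcal E<\ell^{-9}\theta^{-1/2}$ and $\theta$ is polynomially small, this is at least $c\ell\sqrt\theta\,D\mathcal E$. ∎

### H. Proof of Theorem 1

**Reduction to thresholds.** Let $\chi$ be concave and nonincreasing on $[0,1]$, with bounded derivative. Every random $\mathcal S\subseteq\mathcal A$ satisfies

$$
E\big[|\mathcal S|/D+\chi(q_{\mathcal S})\big]\ge\inf_a\big[n(a)+\chi(q(a))\big]-o(1).\tag{22}
$$

To see this, put $s=-\chi'(q_{\mathcal S})$ and $a=1/s$. Concavity gives $\chi(q_{\mathcal S})+sq_{\mathcal S}\ge\chi(q(a))+sq(a)$. Moreover,

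$$\frac{|\mathcal S|}D-sq_{\mathcal S}\ge-\frac1D\sum_{\lambda\in\mathcal A}(s|g_\lambda|^2-1)^+=n(a)-sq(a)+o(1).$$

The last step is the law of large numbers in $L^1$, uniformly for bounded $s$. Adding the two inequalities proves (22). The error is uniform over all $\chi$ with a common derivative bound.

**The first term of (8).** Apply Lemma 1 with $Y=y$. Obtain $H_R$ by capping the singular values of $H$ at $\sqrt R$. By (6), for every $k$,

$$E\|H-H_R\|_2^2+E\|HH^*-H_RH_R^*\|_2^2=O_k(R^{-k}).$$

Apply Lemma 3 with $\Sigma=I+rH_RH_R^*$ and $b=2+rR$. Then

$$
\Xi_1=O(r^2N),\qquad\Xi_2+\Xi_3\le r^2N\big(O_k(R^{-k})+o(1)\big).\tag{23}
$$

For $\Xi_2$, this follows from part 2 of Lemma 1 and $\|B\|_2^2\le\|B\|\,\|B\|_1$. For $\Xi_3$, use $D=o(r^2N)$ and

$$\Xi_3\le I(Z;y|H)+\tfrac12r^2N\,E\|HH^*-H_RH_R^*\|_2^2.$$

Take $\epsilon$ to be a sufficiently large fixed power of $1/R$. The error in Lemma 3 is then $o(r^2N)$ when $N\to\infty$ is followed by $R\to\infty$. We take limits in this order below.

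The map $A\mapsto\tau\log(I+rA)$ is Lipschitz in $\|\cdot\|_1$ on positive semidefinite matrices. Lemmas 1 and 2 therefore give $E\,\tau\log\Sigma_0=E\psi(q_{\mathcal S},r)+o(1)$. Since $I(x;y|H)\ge E\log\det\Sigma$,

$$N^{-1}I(x,H;y)\ge E\big[\theta|\mathcal S|/D+\psi(q_{\mathcal S},r)\big]-o(1).$$

By (22) and Lemma 4, $N^{-1}I(x,H;y)$ converges to the first infimum in (8).

**The second term of (8).** Apply Lemmas 1 and 3 with $Y=(x/\sqrt r,y)$ and

$$\Sigma=\begin{pmatrix}I&\sqrt r\,H_R^*\\ \sqrt r\,H_R&I+rH_RH_R^*\end{pmatrix}.$$

Here $I(H;Y)=I(H;y|x)$ and $\det\Sigma=1$, and we may again take $b=2+rR$. Truncation contributes $rNE\|H-H_R\|_2^2$ to $\Xi_3$. Both assertions in part 2 of Lemma 1 now enter $\Xi_2$, and (23) holds with constants depending on $r$.

The Schur complement of the upper left block of $\Sigma_0$ is

$$I+r\big(E[H_RH_R^*|Z]-E[H_R|Z]\,E[H_R|Z]^*\big).$$

By Lemma 1, it is within $o(1)$ of $(1+r(1-q_{\mathcal S}))I$ in expected $\|\cdot\|_1$. Hence

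$$N^{-1}I(H;y|x)\ge E\big[\theta|\mathcal S|/D+\log(1+r(1-q_{\mathcal S}))\big]-o(1).$$

By (22), this is at least the second infimum in (8), up to $o(1)$.

Conversely, reveal the side information $X$ of Appendix E and subtract $\hat Hx$ from $y$. This gives

$$I(H;y|x)\le I(X;H)+N\log(1+r(1-\hat q)).$$

By (17), the two bounds match. Equation (4) completes the proof. ∎

### I. Proof of Theorem 2

Denote the right side of (9) by $\hat f(\rho)$. Since $f$ is concave, so is $\hat f(\rho)=\sup_{0<\zeta\le1}\zeta f(\rho/\zeta)$. It is also nonnegative and nondecreasing, and $\hat f\ge f$.

**Achievability.** The second infimum in (8) is at most $\theta$, as the choice $a=0$ shows. Gaussian signaling therefore achieves $f(r)$, and on-off signaling achieves $\hat f(\rho)$.

Concavity in $q$ gives

$$\psi(q(a),r)-\psi(1,r)\ge(1-q(a))\Theta(r)\ge a_0(1-n(a))\Theta(r).$$

Thus $f(r)=\psi(1,r)$ whenever $a_0\Theta(r)\ge\theta$. Together with $C\le C_{coh}$, this proves the last assertion of the theorem.

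**Converse.** Put $r_*=a_0\min\{c_0,1/128\}$, and note that $a_0\le1$. Since $\Theta(r)\ge cr^2$ on $[0,1]$, a sufficiently small $c_*$ ensures that $a_0\Theta(r_*)\ge\theta$. Using $\psi(1,r)\ge r-r^2$, we obtain

$$
f(r)=\psi(1,r)\quad(r\ge r_*),\qquad\hat f(r)\ge(1-r_*)r\quad(r\le r_*).\tag{24}
$$

Partition the inputs into the following classes:

1. $\|x\|^2<N/\sqrt\ell$;
2. $\|x\|^2>N$;
3. the remaining irregular vectors, divided into dyadic energy shells;
4. the remaining regular vectors with $c_0a_0\|x\|^2<\theta N$;
5. all other vectors.

For any input law, let $P_j$ be the probability of class $j$. Let $r_jN$ and $I_j$ be its conditional energy and mutual information. The class index has entropy $o(N)$, so $I(x;y)\le\sum_jP_jI_j+o(N)$. We claim that

$$I_j/N\le\hat f(r_j)+o(1+r_j).$$

If $r_j\ge r_*$, which includes class 2, this follows from Proposition 1 and (24). The convergence in Proposition 1 is uniform on bounded intervals, and (11) handles large $r_j$.

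Suppose that $r_j<r_*$. In class 1, $I_j/N=o(1)$. In class 3, Lemma 5 gives $I_j/N\le(1-r_*)r_j$. In class 4, the same bound holds up to $o(1)$, by (4), (11) and Lemma 6. Both are covered by (24). In class 5, Lemma 6 gives $I(H;y|x)\ge N(\theta-o(1))$, and Lemma 4 then gives $I_j/N\le f(r_j)+o(1)$.

This proves the claim. Jensen's inequality now gives $C(\rho)\le\hat f(\rho)+o(1)$. ∎

### J. Proof of Theorem 3

Put $\hat\Gamma(\rho)=\min_{r\ge\rho}\rho\Gamma(r)/r$ and $\hat\Gamma(0)=0$. The function $\Gamma$ is convex, and hence so is $\hat\Gamma$. Since $\theta_g=O(\theta)$,

$$\max\{r^2,\ \theta+r^2/2\}\le\Gamma(r)\le r^2+O(\theta),\qquad\hat\Gamma(\rho)\asymp\rho\sqrt\theta+\rho^2.$$

For Gaussian input, reveal $\mathcal A$ and then bound each gain separately. The concavity of $\iota$ gives

$$
I(H;y|x)\le D(\ell+1)+D\,\iota(rN/D).\tag{25}
$$

If $\rho/\sqrt\theta\to\infty$, then (4), (25) and Proposition 1 show that both sides of (10) are asymptotic to $\rho^2$. By passing to subsequences, we may assume that $\rho=O(\sqrt\theta)$.

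**Achievability.** The minimizing $r$ satisfies $r\asymp\sqrt\theta$. For this $r$, (25) is at most $N(\theta+\theta_g+o(\theta))$. Apply Lemmas 1 and 3 with $Y=y$, as in Appendix H. The estimates (23) still hold, because $D=o(r^2N)$.

Put $A_0=E[H_RH_R^*|Z]$ and expand the logarithms. The linear terms cancel, leaving

$$\frac{I(H;y)}N\ge\frac{\theta E|\mathcal S|}D+\frac{r^2}2\big(2-E\tau A_0^2\big)-o(\theta).$$

Take $G$ from part 1 of Lemma 2, and put $A'=GG^*+(1-q_{\mathcal S})I$. Then $\tau A'^2\le1+q_{\mathcal S}^2+o(1)$. Since $\|A_0\|\le R$,

$$\tau A_0^2\le\tau A'^2+2R\|A_0-A'\|_1.$$

On the exceptional event of Lemma 2, use $\tau A_0^2\le R^2$ instead. Lemma 1 now gives $E\tau A_0^2\le1+Eq_{\mathcal S}^2+o(1)$, as $N\to\infty$ and then $R\to\infty$.

Apply (22) with $\chi(q)=r^2(1-q^2)/(2\theta)$. This yields

$$N^{-1}I(H;y)\ge r^2/2-\Phi(r)-o(\theta).$$

By (4) and Proposition 1, $N^{-1}I(x;y)\ge r-\Gamma(r)-o(\theta)$. Using a fraction $\rho/r$ of the frames attains (10).

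**Converse.** Let $\mathcal L$ be a supporting line of $\hat\Gamma$ at $\rho$. Its slope is $O(\sqrt\theta)$, its intercept is nonpositive, and $\mathcal L\le\Gamma$. Fix $\epsilon>0$, and choose $\eta$ as in Lemma 6. Partition the inputs, assigning each vector to the first applicable class:

- **Class 0:** regular vectors with $\|x\|^2<r_0N$.
- **Class 1:** vectors with $\|x\|^2>N$.
- **Class 2:** irregular vectors, divided into dyadic energy shells.
- **Class 3:** repetitive vectors.
- **Class 4:** all other vectors.

Since $[x]\le2\|x\|$, every irregular vector has energy above $\ell^2/4$. There are therefore $O(\log N)$ classes in all. Define $P_j$, $r_j$ and $I_j$ as in Appendix I.

In classes 0, 1, 2 and 3, the shortfall is at least $c_\eta\ell\sqrt\theta\,r_jN$. This follows from part 3 of Lemma 6 together with (4) and (11), from (11) alone, and from the two parts of Lemma 5, respectively. By (11), the same bound holds in class 4 if $r_j>\theta^{1/4}$. If instead $r_j\le\theta^{1/4}$ in class 4, then part 2 of Lemma 4 and part 2 of Lemma 6 give a shortfall of at least $(1-\epsilon-o(1))N\Gamma(r_j)$.

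To bound the entropy of the class index, assign weight $1-N^{-2}$ to class 0 and weight $N^{-3}$ to each other class. This gives

$$\mathsf H(j)\le2N^{-2}+3(1-P_0)\log N.$$

Every class other than 0 has shortfall at least $c_\eta\ell^2$. For the shells in class 2, this uses the bound $\eta^2r_jN/8$ of Lemma 5. The charge of $3\log N$ is thus a vanishing fraction of each such shortfall. Also $N^{-2}=o(N\hat\Gamma(\rho))$, because $\rho\ge1/N$.

Let $\bar r=\sum_jP_jr_j\le\rho$. Averaging over the classes gives

$$N^{-1}I(x;y)\le\bar r-(1-2\epsilon)\mathcal L(\bar r)+o(\hat\Gamma(\rho)).$$

The right side increases with $\bar r$. Hence $C(\rho)\le\rho-(1-2\epsilon-o(1))\hat\Gamma(\rho)$. Since $\epsilon$ is arbitrary, (10) follows. ∎
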